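\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{fullpage,enumitem,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of the structure theorem for typical eye-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The eye $I_{a,b}$ consists of a clique of size $a$ completely joined to an independent set of size $b$. Keevash and Lochet proved that for $a,b\ge2$ and fixed $p\in(0,1)$, the random graph $G_{n,p}$ conditioned to have no induced $I_{a,b}$ is typically close to being $a$-partite or to being covered by $b-1$ cliques. We give a short, elementary and self-contained proof, with no hypergraph containers, removal lemma or theory of types. The main step uses Ramsey's theorem and one well-chosen vertex to reduce a two-coloured stability problem to a one-coloured one. We also recover their exact Tur\'an-type theorem for two weighted colours.
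\end{abstract}

\section{Introduction}

A typical graph avoiding a given subgraph often resembles a random subgraph of an extremal example. For instance, almost all $K_{t+1}$-free graphs are $t$-partite, as shown by Erd\H{o}s, Kleitman and Rothschild \cite{EKR} for $t=2$ and by Kolaitis, Pr\"omel and Rothschild \cite{KPR} in general. For forbidden induced subgraphs, a rough description of the typical graph was given by Alon, Balogh, Bollob\'as and Morris \cite{ABBM}. If the uniform distribution is replaced by that of $G_{n,p}$, then edges and non-edges carry different weights. Bollob\'as and Thomason \cite{BT} and Marchant and Thomason \cite{MT,MT2} showed that the probability of a hereditary property is then governed by an extremal problem with two weighted colours.

For eyes, this extremal problem was solved asymptotically in \cite{MT}; related results in the language of edit distance are due to Balogh and Martin \cite{BM} and Martin \cite{M}. Keevash and Lochet \cite{KL} went on to obtain stability, the exact solution and the typical structure. The purpose of this paper is to give simpler proofs of these three theorems.

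\subsection{Typical eye-free graphs}

Fix $a,b\ge2$ and write $s=b-1$. Call a graph \emph{eye-free} if it has no induced copy of $I_{a,b}$. Since $I_{a,b}$ has a clique of size $a+1$ and an independent set of size $b$, every $a$-partite graph is eye-free, and so is the complement of every $s$-partite graph. The main theorem of \cite{KL} says that these examples are approximately typical.

\begin{thm}\label{typical}
Let $a,b\ge2$, $p\in(0,1)$ and $\eps>0$, and let $G$ be $G_{n,p}$ conditioned on being eye-free. With probability $1-e^{-\Omega(n^2)}$ there is a graph $G'$ with $|G\triangle G'|<\eps n^2$ such that $\chi(G')=a$ or $\chi(\overline{G'})=b-1$.
\end{thm}

\subsection{Templates and the extremal problem}

Let $V=[n]$. The \emph{measure} of $X\sub V^k$ is $\mu(X)=|X|/n^k$. For a symmetric set $F\sub V^2$ we write $F(x)=\{y:(x,y)\in F\}$, and we call a tuple $(v_1,\dots,v_k)$ \emph{$F$-independent} if $(v_i,v_j)\notin F$ for all $i<j$. Tuples may have repeated entries, and partitions may have empty parts.

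A \emph{template} $T$ is a symmetric colouring of $V^2$ with blue, red and green, which stand for `non-edge', `edge' and `either'. We always denote its sets of blue and red pairs by $B$ and $R$; note that $B\cap R=\emptyset$. An \emph{eye} of $T$ is a tuple $(z,y)\in V^a\times V^b$ such that $z$ is $B$-independent, $y$ is $R$-independent, and no pair $(z_i,y_j)$ is blue. Let $t(T)$ be the measure of the set of eyes. Given weights $\beta,\rho>0$ for blue and red, we define the \emph{cost} $c(T)$ and the constant $\gamma$ by
\[ c(T)=\beta\mu(B)+\rho\mu(R),\qquad \gamma=\min\{\beta/a,\ \rho/s\}.\]

The \emph{interior} of a partition $P_1,\dots,P_k$ is $D=\bigcup_iP_i^2$. A \emph{blue model} is a template that is blue on the interior of a partition of $V$ into $k=a$ parts and green elsewhere. A \emph{red model} is defined in the same way, with red and $k=s$. Blue models are \emph{admissible} if $\beta/a=\gamma$, and red models if $\rho/s=\gamma$. The stability theorem is as follows.

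\begin{thm}\label{stability}
For all $a,b\ge2$ and $\beta,\rho,\eps>0$ there is $\delta>0$ such that any template $T$ with $t(T)\le\delta$ and $c(T)\le\gamma+\delta$ agrees with an admissible model outside a set of measure at most $\eps$. Moreover, each of the $k$ parts of this model has measure within $\eps$ of $1/k$.
\end{thm}

An \emph{igraph}, in the terminology of \cite{KL}, is a colouring $C$ of the edges of $K_n$ with the same three colours. We view it as a template with green diagonal, and call it \emph{eye-free} if it has no eye with distinct entries. Its \emph{$p$-weight} $w_p(C)$ counts $p$ for each red edge, $1-p$ for each blue edge and $1$ for each green edge. Taking $\beta=p$ and $\rho=1-p$ gives $w_p(C)=\binom n2-c(C)n^2/2$. As tuples with a repeated entry have measure $O(1/n)$, Theorem \ref{stability} contains \cite[Theorem 1.2]{KL}.

Let $B_a(n)$ and $R_s(n)$ be the igraphs given by the blue and red models whose part sizes differ by at most one. The second main theorem of \cite{KL} identifies the extremal igraphs.

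\begin{thm}\label{exact}
Let $a,b\ge2$, $p\in(0,1)$ and $p_0=a/(a+s)$. For large $n$, the eye-free igraphs on $n$ vertices of maximum $p$-weight are, up to isomorphism,
\begin{itemize}[nolistsep]
\item $B_a(n)$ alone, if $p<p_0$, or if $p=p_0$ and $a>s$;
\item $R_s(n)$ alone, if $p>p_0$, or if $p=p_0$ and $a<s$;
\item $B_a(n)$ and $R_s(n)$, if $p=p_0$ and $a=s$.
\end{itemize}
\end{thm}

\subsection{The method}

The proof in \cite{KL} is the only earlier proof of Theorem \ref{typical} that we know. It passes to igraphs by hypergraph containers \cite{BMS,ST}, destroys the remaining eyes by a removal lemma, and deletes vertices of low degree. It then uses the theory of core types from \cite{MT} and an iterated extension lemma to find a blowup of an extremal type, and finally extends this blowup to almost all vertices.

Our proof of stability rests on one observation. By Ramsey's theorem, for almost every $x$ the set $V\sm B(x)$ has few $B$-independent $a$-tuples or few $R$-independent $b$-tuples. Choose such an $x$ with $m=\mu(B(x))$ minimal. In either case we are left with Tur\'an's problem in a single colour. Up to small errors, the first case gives $a\mu(B)\ge1$, and the second gives
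\[a\mu(B)+s\mu(R)\ge am+(1-m)^2\ge1+m^2.\]
The structure comes from F\"uredi's analysis \cite{F} of the degree majorisation argument of Erd\H{o}s \cite{E}. All weights, including the threshold case $\beta/a=\rho/s$, are treated at once. Since the argument tolerates a few eyes, no removal lemma is needed.

In Section 2 we deduce Theorem \ref{typical} from Theorem \ref{stability} and record the one-colour lemma. Section 3 proves Theorem \ref{stability}, which completes the proof of the main theorem. Theorem \ref{exact} is proved in Section 4, and Section 5 has some closing comments. Constants implied by $O(\cdot)$ depend only on $a$, $b$ and the weights, and $\E$ denotes the average over independent uniformly random vertices.

\section{Preliminaries}

The tools in this section are known in substance. We prove them in the forms that we need.

\subsection{From graphs to templates}

A graph $G$ \emph{violates} a pair $uv$ of distinct vertices of a template if the pair is blue and $uv\in G$, or red and $uv\notin G$. We say that $G$ \emph{$\eta$-fits} the template if it violates at most $\eta n^2$ pairs. The next lemma takes the place of containers. Its proof consists of the weak regularity argument of Frieze and Kannan \cite{FK} and the usual counting argument (see \cite{LS}).

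\begin{lemma}\label{templates}
For any $\delta>0$ and $0<\eta<1/2$ there is $K$ such that, for large $n$, there is a family $\mathcal T$ of at most $K^n3^{K^2}$ templates, each with $t(T)\le\delta$, such that every eye-free graph on $V$ $\eta$-fits some $T\in\mathcal T$.
\end{lemma}

\begin{proof}
Put $h=\binom{a+b}2$, $\theta=\delta\eta^h/(2h)$ and $K=4^{\lceil\theta^{-2}\rceil}$. Let $A$ be the adjacency matrix of an eye-free graph $G$. Given a partition of $V$, let $W$ be obtained by averaging $A$ over each \emph{cell}, that is, each product of two parts. We claim that some partition into at most $K$ parts satisfies
\begin{equation}\label{cut}
\bigl|\E\,(A-W)(u,v)\,\phi(u)\psi(v)\bigr|\le\theta\quad\text{for all }\phi,\psi:V\to[0,1].
\end{equation}
Start with one part. If (\ref{cut}) fails, then by linearity it fails for the indicator functions of two sets. Refine the partition by these sets, and let $W'$ be the new average. Replacing $A$ by $W'$ does not change the offending expectation, so $\E W'^2-\E W^2=\E(W'-W)^2>\theta^2$ by Cauchy--Schwarz. As $0\le\E W^2\le1$, there are at most $\theta^{-2}$ such steps, which proves the claim.

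Define $T$ by $B=\{W\le\eta\}$ and $R=\{W\ge1-\eta\}$. At most $K^n3^{K^2}$ templates arise in this way. Also, $G$ violates at most an $\eta$-fraction of each cell, so it $\eta$-fits $T$. To bound $t(T)$, consider
\[\Lambda(A)=\E\prod_{ij\in I_{a,b}}A(v_i,v_j)\prod_{ij\in\overline{I_{a,b}}}\bigl(1-A(v_i,v_j)\bigr).\]
Only tuples with a repeated entry contribute, so $\Lambda(A)\le h/n$. Replace $A$ by $W$ in the $h$ factors, one at a time. When all variables except $v_i,v_j$ are fixed, the factors other than that for $ij$ have a product of the form $\phi(v_i)\psi(v_j)$, so by (\ref{cut}) each replacement changes the value by at most $\theta$. Finally, on any eye of $T$ each factor of $\Lambda(W)$ exceeds $\eta$. Thus $\eta^ht(T)\le\Lambda(W)\le h/n+h\theta\le\delta\eta^h$ for $n\ge1/\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typical}, assuming Theorem \ref{stability}]
Let $\beta=-\log(1-p)$ and $\rho=-\log p$. A balanced partition into $k$ parts has at most $n^2/(2k)$ unordered pairs inside its parts. By requiring $a$ fixed parts to be independent, or $s$ fixed parts to be cliques, we see that
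\begin{equation}\label{lower}
\mathbb P(G_{n,p}\text{ is eye-free})\ge e^{-\gamma n^2/2}.
\end{equation}

Take $\delta$ from Theorem \ref{stability} applied with $\eps/3$, choose $\eta\le\eps/3$ sufficiently small in terms of $\delta$, and take $\mathcal T$ from Lemma \ref{templates}. There are at most $(e/\eta)^{\eta n^2}$ sets of at most $\eta n^2$ pairs. The probability that $G_{n,p}$ violates no pair of $T$ outside a given such set is at most $\exp(-c(T)n^2/2+O(\eta n^2+n))$. So for large $n$,
\[\mathbb P(G_{n,p}\ \eta\text{-fits }T)\le\exp\bigl(-c(T)n^2/2+\delta n^2/4\bigr).\]
Sum this over all $T\in\mathcal T$ with $c(T)>\gamma+\delta$ and compare with (\ref{lower}). We find that with probability at least $1-e^{-\delta n^2/5}$, the conditioned graph $G$ $\eta$-fits some $T\in\mathcal T$ with $c(T)\le\gamma+\delta$.

By Theorem \ref{stability}, such a $G$ violates at most $2\eps n^2/3$ pairs of some model. Correcting these pairs gives an $a$-partite graph or the complement of an $s$-partite graph. In the first case, $O(n)$ further changes turn $a$ of the vertices into a component $K_a$, making the chromatic number exactly $a$. In the second case we do the same in the complement with $K_s$.
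\end{proof}

\subsection{One colour}

Let $F\sub V^2$ be symmetric and $0<\eta<1$. The following inequality is one step of F\"uredi's argument \cite{F}, written for the complementary graph.

\begin{fact}\label{step}
Suppose $P\sub U\sub V$, and $|F(v)\cap U|\ge|P|$ for all but at most $\eta n$ vertices $v\in P$. Then
\[\mu(F\cap U^2)\ge\mu\bigl(F\cap(U\sm P)^2\bigr)+\mu(P^2)+\mu(P^2\sm F)-2\eta.\]
\end{fact}

\begin{proof}
The pairs of $F\cap U^2$ that meet $P$ have measure $2\mu(F\cap(P\times U))-\mu(F\cap P^2)$. Here $\mu(F\cap(P\times U))\ge\mu(P^2)-\eta$ by assumption, and $\mu(F\cap P^2)=\mu(P^2)-\mu(P^2\sm F)$.
\end{proof}

Iterating this gives a supersaturated form of F\"uredi's theorem. A sharper result of this kind was proved by Balogh, Bushaw, Collares, Liu, Morris and Sharifzadeh \cite{BBCLMS}.

\begin{lemma}\label{onecolour}
Let $k\ge1$, and suppose the $F$-independent $(k+1)$-tuples in $U\sub V$ have measure at most $\eta^{k+1}$. Then $U$ has a partition into $k$ parts whose interior $D$ satisfies
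\[\mu(F\cap U^2)\ge\mu(D)+\mu(D\sm F)-2k\eta.\]
\end{lemma}

\begin{proof}
If $k=1$ or $\mu(U)\le\eta$, then $\mu(U^2\sm F)\le\eta$, and we can take $D=U^2$. Otherwise, call $x\in U$ \emph{good} if the $F$-independent $k$-tuples in $U\sm F(x)$ have measure at most $\eta^k$. By Markov's inequality, all but at most $\eta n$ vertices of $U$ are good. Choose a good $x$ for which $P=F(x)\cap U$ is smallest. Partition $U\sm P$ into $k-1$ parts by induction, add the part $P$, and apply Fact \ref{step}.
\end{proof}

\section{Stability}

We begin with the observation that separates the two colours. For a vertex $x$ of a template, let $f(x)$ be the measure of the $B$-independent $a$-tuples in $V\sm B(x)$, and let $g(x)$ be the measure of the $R$-independent $b$-tuples in $V\sm B(x)$. Ramsey's theorem is used in \cite{MT,KL} to give a colour to each vertex of a type; here we apply it directly to the template.

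\begin{lemma}\label{dichotomy}
For every $\eta>0$ there is $\delta>0$ such that if $t(T)\le\delta$, then all but at most $\eta n$ vertices $x$ satisfy $f(x)\le\eta^a$ or $g(x)\le\eta^b$.
\end{lemma}

\begin{proof}
By Ramsey's theorem, there is $r$ such that every graph on $r$ vertices has an independent set of size $a$ or a clique of size $b$. Choose $z\in V^a$, $y\in V^b$ and $x_1,\dots,x_r\in V$ uniformly and independently. Let $\mathcal E_i$ be the event that $z$ is $B$-independent, $y$ is $R$-independent, and all entries of $z$ and $y$ lie outside $B(x_i)$. Then $\mathbb P(\mathcal E_i)=\E f(x)g(x)$. Given $(z,y)$, these events are independent and equally likely, so by convexity they all hold with probability at least $(\E f(x)g(x))^r$.

Suppose they all hold. By the choice of $r$, either $a$ of the $x_i$ form a $B$-independent tuple, or $b$ of them are pairwise blue and so form an $R$-independent tuple. In the first case they make an eye with $y$, and in the second they make an eye with $z$. A union bound over the sets of indices gives
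\[\bigl(\E f(x)g(x)\bigr)^r\le\Bigl(\tbinom ra+\tbinom rb\Bigr)t(T)\le2^{r+1}\delta.\]
With $\delta=2^{-r-1}\eta^{(a+b+1)r}$ we get $\E f(x)g(x)\le\eta^{a+b+1}$, and Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
Let $\eta$ be sufficiently small, and take $\delta\le\eta$ as in Lemma \ref{dichotomy}. Since $\beta\ge\gamma a$ and $\rho\ge\gamma s$, the bound on $c(T)$ implies
\begin{equation}\label{budget}
a\mu(B)+s\mu(R)\le1+O(\eta).
\end{equation}
Among the vertices with $f(x)\le\eta^a$ or $g(x)\le\eta^b$, choose $x$ to minimise $m=\mu(B(x))$, and put $U=V\sm B(x)$. Then
\begin{equation}\label{mindeg}
|B(v)|\ge|B(x)|\quad\text{for all but at most $\eta n$ vertices $v$.}
\end{equation}
We claim that, for $(F,k)=(B,a)$ or $(F,k)=(R,s)$, there is a partition $P_1,\dots,P_k$ of $V$ whose interior $D$ satisfies $\mu(D\sm F)=O(\sqrt\eta)$.

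\medskip\noindent{\bf Case 1: $f(x)\le\eta^a$.}
Partition $U$ into $a-1$ parts by Lemma \ref{onecolour} applied to $B$, and add the part $B(x)$. By (\ref{mindeg}), Fact \ref{step} applies to $B(x)\sub V$, so the interior $D$ of this partition of $V$ satisfies
\[\mu(B)\ge\mu(D)+\mu(D\sm B)-2a\eta.\]
As $\mu(D)\ge1/a$ by convexity, (\ref{budget}) gives $\mu(D\sm B)=O(\eta)$.

\medskip\noindent{\bf Case 2: $g(x)\le\eta^b$.}
Partition $U$ into $s$ parts by Lemma \ref{onecolour} applied to $R$, and let $D_0$ be the interior. We have $\mu(D_0)\ge(1-m)^2/s$ by convexity, and $\mu(B)\ge m-\eta$ by (\ref{mindeg}). Since $a\ge2$,
\begin{equation}\label{key}
a\mu(B)+s\mu(R)\ge2m+(1-m)^2+s\mu(D_0\sm R)-O(\eta)=1+m^2+s\mu(D_0\sm R)-O(\eta).
\end{equation}
Now (\ref{budget}) gives $m=O(\sqrt\eta)$ and $\mu(D_0\sm R)=O(\eta)$. Adding $B(x)$ to any one part increases the measure of the interior by at most $2m$, so the claim holds in this case too.

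\medskip
To finish, let $w\in\{\beta,\rho\}$ be the weight of the colour $F$. Counting the cost inside and outside $D$ separately, and using $\mu(D)=1/k+\sum_i(\mu(P_i)-1/k)^2$, we obtain
\[\eta\ge c(T)-\gamma\ge\Bigl(\frac wk-\gamma\Bigr)+w\sum_i\Bigl(\mu(P_i)-\frac1k\Bigr)^2+\min\{\beta,\rho\}\,\mu\bigl((B\cup R)\sm D\bigr)-O(\sqrt\eta).\]
The first three terms on the right are non-negative, so each is $O(\sqrt\eta)$. The first is one of two constants that do not depend on $\eta$, so it is zero when $\eta$ is small. Thus the model with colour $F$ on $D$ is admissible. The bound on the second term shows that its parts have the required sizes. Finally, $T$ differs from this model only on $D\sm F$ and $(B\cup R)\sm D$, which have total measure $O(\sqrt\eta)\le\eps$.
\end{proof}

\section{The exact result}

As in \cite{KL}, we use the stability method, first assuming a degree condition and then removing it. In this section $\beta=p$ and $\rho=1-p$. Define the \emph{loss} of an igraph $C$ to be $\binom n2-w_p(C)$, and let $\ell(x)=p|B(x)|+(1-p)|R(x)|$ be the contribution to it from the edges at $x$.

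\begin{lemma}\label{cliques}
Let $n$ be large, and let $C$ be an eye-free igraph on $V$ with $\ell(x)\le\gamma n+1$ for all $x$. Then $V$ can be partitioned into $a$ blue cliques or into $s$ red cliques.
\end{lemma}

\begin{proof}
Fix a sufficiently small $\zeta>0$. We have $t(C)=O(1/n)$ and $c(C)\le\gamma+1/n$, so Theorem \ref{stability} applies with $\eps=\zeta^3$. Let $P_1,\dots,P_k$ be the parts of the resulting model, and let $F\in\{B,R\}$ be the set of pairs of $C$ having the model's colour.

Below we choose at most $a+b$ vertices, each from a prescribed set of size at least $\zeta n$. We can always make them distinct from each other and from any vertices already named, with all pairs among them coloured as in the model. Indeed, a random choice fails with probability $O(\zeta)+o(1)$.

First we show that every vertex $x$ has a part $P(x)$ with $|P(x)\sm F(x)|<\zeta n$. Suppose not. If $F=B$, choose $b$ vertices from $P_1\sm B(x)$ and one from each other $P_i\sm B(x)$. Together with $x$ they form an eye. If $F=R$, choose one vertex from each $P_i\sm R(x)$, giving with $x$ an $R$-independent $b$-tuple. Since $|B(x)|\le\ell(x)/p\le n/a+1/p$, we can also choose $a$ vertices from $V\sm B(x)$, and these complete an eye. Both cases are impossible, so $P(x)$ exists.

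As the model is admissible, the edges from $x$ to $P(x)$ contribute at least $\gamma n-O(\zeta n)$ to $\ell(x)$. Hence $x$ is joined in green to all but $O(\zeta n)$ vertices outside $P(x)$.

It remains to show that $(x,x')\in F$ whenever $x\ne x'$ and $P(x)=P(x')$. Suppose not, with $P(x)=P_1$ say. For $i\ge2$ let $Q_i$ be the set of common green neighbours of $x$ and $x'$ in $P_i$, so that $|Q_i|\ge\zeta n$. If $F=B$, choose $b$ vertices from $Q_2$ and one from each of $Q_3,\dots,Q_a$. If $F=R$, choose one vertex from each of $Q_2,\dots,Q_s$ and $a$ vertices from $P_1\cap R(x)\cap R(x')$. In both cases the chosen vertices form an eye with $x$ and $x'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
The igraphs $B_a(n)$ and $R_s(n)$ are eye-free, with respective losses
\[p\Bigl(\frac{n^2}{2a}-\frac n2\Bigr)+O(1)\qquad\text{and}\qquad(1-p)\Bigl(\frac{n^2}{2s}-\frac n2\Bigr)+O(1).\]
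These are exactly equal if $p=p_0$ and $a=s$. So for large $n$ the theorem lists whichever of the two has the smaller loss, say $L(n)$. Adding a vertex to a smallest part shows that $L(n)\le L(n-1)+\gamma n$.

Write the minimum loss of an eye-free igraph on $n$ vertices as $L(n)-\Delta(n)$, where $\Delta(n)\ge0$, and let $C$ attain it. If some vertex has $\ell(x)>\gamma n+1$, then deleting it shows that $\Delta(n)<\Delta(n-1)-1$. Otherwise, Lemma \ref{cliques} partitions $C$ into cliques that already contribute at least $L(n)$ to the loss. Then $\Delta(n)=0$, the partition is balanced, all other edges are green, and $C$ is one of the listed igraphs.

In either case $\Delta(n)\le\max\{\Delta(n-1)-1,0\}$ for large $n$, so $\Delta$ is eventually zero. From then on the first case cannot occur, and the theorem follows.
\end{proof}

\section{Concluding remarks}

In Section 3 we can take $\eta$ of order $\eps^4$. Thus Theorem \ref{stability} holds with $\delta$ polynomial in $\eps$, which the route through the removal lemma does not give.

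The assumption $a\ge2$ is what produces the term $m^2$ in (\ref{key}). For $a=1$ there are further extremal constructions at the threshold (see \cite{MT,KL}), and Theorem \ref{stability} fails in general. The eye is then a star, and the typical structure has been determined by a finer analysis: see Perkins and van der Poel \cite{PP} for the claw, and van der Poel \cite{P} for all $b\ge3$.

Keevash and Lochet also ask when a random eye-free graph with a given number of edges is exactly, rather than approximately, $a$-partite or covered by $b-1$ cliques. Our argument does not address this question.

\begin{thebibliography}{99}\small
\bibitem{ABBM} N. Alon, J. Balogh, B. Bollob\'as and R. Morris, The structure of almost all graphs in a hereditary property, \emph{J. Combin. Theory Ser. B} 101 (2011).
\bibitem{BBCLMS} J. Balogh, N. Bushaw, M. Collares, H. Liu, R. Morris and M. Sharifzadeh, The typical structure of graphs with no large cliques, \emph{Combinatorica} 37 (2017); arXiv:1406.6961.
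\bibitem{BM} J. Balogh and R. Martin, Edit distance and its computation, \emph{Electron. J. Combin.} 15 (2008); arXiv:1605.05747.
\bibitem{BMS} J. Balogh, R. Morris and W. Samotij, Independent sets in hypergraphs, \emph{J. Amer. Math. Soc.} 28 (2015).
\bibitem{BT} B. Bollob\'as and A. Thomason, The structure of hereditary properties and colourings of random graphs, \emph{Combinatorica} 20 (2000).
\bibitem{E} P. Erd\H{o}s, On the graph theorem of Tur\'an (in Hungarian), \emph{Mat. Lapok} 21 (1970).
\bibitem{EKR} P. Erd\H{o}s, D. Kleitman and B. Rothschild, Asymptotic enumeration of $K_n$-free graphs, in \emph{Colloquio Internazionale sulle Teorie Combinatorie}, Accad. Naz. Lincei, Rome, 1976.
\bibitem{FK} A. Frieze and R. Kannan, Quick approximation to matrices and applications, \emph{Combinatorica} 19 (1999).
\bibitem{F} Z. F\"uredi, A proof of the stability of extremal graphs, Simonovits' stability from Szemer\'edi's regularity, \emph{J. Combin. Theory Ser. B} 115 (2015); arXiv:1501.03129.
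\bibitem{KL} P. Keevash and W. Lochet, The structure of typical eye-free graphs and a Tur\'an-type result for two weighted colours, \emph{Combin. Probab. Comput.} 26 (2017); arXiv:1608.08990.
\bibitem{KPR} Ph. Kolaitis, H. J. Pr\"omel and B. Rothschild, $K_{l+1}$-free graphs: asymptotic structure and a 0-1 law, \emph{Trans. Amer. Math. Soc.} 303 (1987).
\bibitem{LS} L. Lov\'asz and B. Szegedy, Limits of dense graph sequences, \emph{J. Combin. Theory Ser. B} 96 (2006).
\bibitem{MT} E. Marchant and A. Thomason, Extremal graphs and multigraphs with two weighted colours, in \emph{Fete of Combinatorics and Computer Science}, Bolyai Soc. Math. Stud. 20, 2010.
\bibitem{MT2} E. Marchant and A. Thomason, The structure of hereditary properties and 2-coloured multigraphs, \emph{Combinatorica} 31 (2011).
\bibitem{M} R. Martin, On the computation of edit distance functions, \emph{Discrete Math.} 338 (2015); arXiv:1012.3716.
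\bibitem{PP} W. Perkins and S. van der Poel, The typical structure of dense claw-free graphs, arXiv:2501.17816.
\bibitem{P} S. van der Poel, Excluding an induced star in dense random graphs, arXiv:2606.22661.
\bibitem{ST} D. Saxton and A. Thomason, Hypergraph containers, \emph{Invent. Math.} 201 (2015).
\end{thebibliography}

\end{document}
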